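\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\rat}{{\operatorname{rat}}}
\newcommand{\num}{{\operatorname{num}}}
\renewcommand{\o}{{\operatorname{o}}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\un}{{\mathbf{1}}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\prf}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{rks}[rk]{Remarks}

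\begin{document}

\title[Varieties with the same number of points]{Varieties over finite fields with the same number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $k=\F_q$, and let $k_n$ be its extension of degree $n$. A \emph{variety} is a smooth projective $k$-scheme, which need not be connected or equidimensional. A \emph{rational} variety is one birational to a projective space over $k$; in particular it is geometrically connected. We keep the notation of Kahn \cite{kahn}. Thus $\Mot_\sim^\eff$ is the category of effective motives with rational coefficients, for rational or numerical equivalence, the functor $h$ is covariant and $L$ is the Lefschetz motive. The category $\Mot_\sim^\o$ of birational motives is the idempotent completion of the quotient of $\Mot_\sim^\eff$ by the morphisms which factor through some $M\otimes L$.

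Two curves, or two abelian varieties, with the same zeta function have isomorphic motives: this is Tate's isogeny theorem \cite{tate66}. The Tate conjecture would extend it to all varieties, modulo numerical equivalence \cite{milne}. We prove the converse, starting from a much weaker hypothesis. \emph{If the rank of the group of codimension $r$ cycles modulo numerical equivalence is any function at all of the zeta function, then it is the order of the pole at $q^{-r}$} (Theorem \ref{t2}). For example, the Tate conjecture for divisors holds if and only if varieties with the same zeta function have the same Picard number. For the full conjecture it is enough to compare rational varieties (Theorem \ref{t3}). For Chow motives, the isogeny theorem for rational varieties is equivalent to the Tate conjecture together with Beilinson's conjecture that rational and numerical equivalence agree (Theorem \ref{t4}).

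We also locate the two open statements of \cite{kahn}. Kahn showed that the Tate conjecture holds if and only if the numbers of points modulo $q^n$ separate the elements of $K_0(\Mot_\num^\o)$. His proof applies the hypothesis to a motive cut out by a projector; we show that it suffices to apply it to varieties (Theorem \ref{t3}). He also recorded a conjecture of Barbieri-Viale, that $\Mot_\rat^\eff\to\Mot_\rat^\o$ has a right adjoint. It is false over general fields \cite[\S4.3]{ks}. Over a finite field it is equivalent to Beilinson's conjecture (Theorem \ref{t5}).

These are equivalences: we prove no new case of the Tate conjecture. What is unconditional is the construction, from any variety $X$, of pairs of varieties with the same zeta function which detect the conjectures for $X$. The difficulty is that Honda's theorem \cite{honda} only places a Weil number in a direct summand of the motive of an abelian variety, as in \cite[\S2]{milne} and \cite[\S3]{kahn}. The other summands have to be cancelled by actual varieties. For this we use cyclic resultants. That they determine suitable polynomials is due to Fried \cite{fried} and Hillar \cite{hillar}; Kedlaya \cite{ked} and Chidambaram and Keller \cite{ck} use them to recover the zeta function of an abelian variety from point counts. We need an algebraic formula with a controlled denominator (Lemma \ref{l2}). A proof of the Tate conjecture for abelian varieties over finite fields has recently been announced \cite{oai}; we do not use it.

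\section{Motives over finite fields}

\begin{defn} For a variety $X$, let $\rho_r(X)$ be the rank of the group of codimension $r$ cycles modulo numerical equivalence. Let $m_r(X)$ be the order of the pole of $Z(X,t)$ at $t=q^{-r}$. The \emph{Tate conjecture in codimension $r$} for $X$ is the equality $\rho_r(X)=m_r(X)$ (see \cite[Th. 2.9]{tate94} for equivalent forms). The \emph{Tate conjecture} is this equality for all $X$ and all $r$.
\end{defn}

A \emph{Weil integer of weight $w$} is an algebraic integer all of whose conjugates have absolute value $q^{w/2}$. The eigenvalues of Frobenius on the $l$-adic cohomology group $H^w(X)$ are Weil integers of weight $w$, and their characteristic polynomial has rational coefficients \cite{deligne}. We call them the eigenvalues of $X$. Every Weil integer $\pi$ of weight $1$ comes from a simple abelian variety over $k$, whose characteristic polynomial is a power of the minimal polynomial of $\pi$ \cite{honda,tate68}.

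Until Section \ref{chow}, motives are numerical. We use the following standard facts \cite{jannsen,km}, \cite[\S\S1--2]{milne}. The category is abelian and semi-simple. Every motive $M$ has a Frobenius endomorphism $F_M$, which commutes with all morphisms and with tensor products. The traces $\#_n(M)=Tr(F_M^n)$ are additive and multiplicative, and $\#_n(h(X))=|X(k_n)|$. If $M$ is a simple summand of $h(X)$, the roots of the minimal polynomial of $F_M$ are eigenvalues of $X$ of a single weight $w$, and $(-1)^w\dim M>0$, where $\dim M$ is the trace of the identity.

Write $M^{(r)}$ for the largest summand of $M$ on which Frobenius is multiplication by $q^r$. Then $\dim h(X)^{(r)}=m_r(X)$, while $\rho_r(X)$ is the multiplicity of $L^r$ in $h(X)$. So the Tate conjecture in codimension $r$ for $X$ says that $h(X)^{(r)}$ is a sum of copies of $L^r$. This is clear for $r=0$.

\begin{lemma}\label{l1} Let $M$ be a motive with $F_M=q^r$. If $M$ becomes a sum of copies of $L^r$ over a finite extension $k'$, then it is such a sum over $k$. In particular, the Tate conjecture in codimension $r$ for $X_{k'}$ implies it for $X$.
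\end{lemma}

\prf The motive $M$ is a summand of $M\otimes h(\Spec k')$. The latter is $M_{k'}$ regarded as a motive over $k$, hence a sum of copies of $L^r\otimes h(\Spec k')$. It remains to note that $(L^r\otimes h(\Spec k'))^{(r)}=L^r$.\qed

\medskip

It will be convenient to extend the coefficients. Let $\cM$ be the idempotent completion of $\Mot_\num^\eff\otimes\bar\Q$, and put $K=K_0(\cM)\otimes\Q$. By semi-simplicity, $K_0(\Mot_\num^\eff)$ embeds in $K$, and the $\#_n$ extend to ring homomorphisms $K\to\bar\Q$. Frobenius acts by a scalar on each simple object of $\cM$. This gives a grading by Weil integers:
\[K=\bigoplus_\alpha K_\alpha,\qquad K_\alpha K_\beta\subseteq K_{\alpha\beta}.\]
We say that the elements of $K_\alpha$ have the weight of $\alpha$. The component of $[M]$ in $K_{q^r}$ is $[M^{(r)}]$. We write $[X]$ for $[h(X)]$, and $\cV\subseteq K$ for the $\Q$-span of the classes of varieties. It is a subring containing $[L]=[\P^1]-1$.

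\section{Pairs with the same zeta function}

Let $S$ be the graded ring of symmetric polynomials in $x_1,\dots,x_s$ over $\Q$. Let $R\subseteq S$ be the $\Q$-subalgebra generated by
\[c_1=\prod_i(1-x_i),\qquad c_m=\prod_i(1+x_i+\dots+x_i^{m-1})\quad(m\ge2).\]

\begin{lemma}\label{l2} For every $N\ge0$ there is $f\in R$ such that $fS\subseteq R$ and $f-1$ has no terms of degree $\le N$.
\end{lemma}

\prf We first show that $S$ is a finite $R$-module. Let $O$ be a valuation ring of $\Q(x_1,\dots,x_s)$ containing $R$; its residue field has characteristic $0$. Choose a prime $m$ such that none of the $x_i$ lying in $O$ reduces to a primitive $m$-th root of unity. Then $1+x_i+\dots+x_i^{m-1}$ is a unit if $x_i\in O$, and has negative valuation otherwise. Since $c_m\in O$, all the $x_i$ lie in $O$. Hence the finitely generated algebra $S$ is integral over $R$, and so finite.

Let $S_+$ be the ideal of polynomials without constant term, and put $\fm=R\cap S_+$. We claim that $\fm S=S_+$. The cyclic resultants $r_m=\prod_i(1-x_i^m)$ lie in $1+\fm$. Consider a $\bar\Q$-point at which $r_m=1$ for all $m\ge1$, and let $\xi_1,\dots,\xi_a$ be its nonzero coordinates. The function
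\[m\longmapsto\prod_{i\le a}(1-\xi_i^m)-1\]
is a linear combination of characters of $\Z$ and vanishes for $m\ge1$. It therefore vanishes at $m=0$, which forces $a=0$. Thus $\fm S$ contains a power of $S_+$. In the Artinian ring $S/\fm S$ we have, with $p_m=\sum_i x_i^m$,
\[0=-\log r_m=\sum_{j\ge1}\frac{p_{mj}}{j}.\]
There $p_m=0$ for large $m$, hence for all $m\ge1$ by descending induction. As the $p_m$ generate $S_+$, the claim follows.

Now $S=R+\fm S$. By Nakayama's lemma, some $g\in1+\fm$ kills the finite $R$-module $S/R$. Take $f=1-(1-g)^{N+1}$, which is a multiple of $g$ in $R$.\qed

\medskip

We now realise the $c_m$ by varieties. Let $A$ be a simple abelian variety of dimension $g$ over $k$, with eigenvalues $\pi_1,\dots,\pi_{2g}$ on $H^1$. The algebra $\End(A)\otimes\Q$ contains a field $E$ of degree $2g$ \cite{tate66}, and $H^1(A)$ is free of rank $1$ over $E\otimes\Q_l$. So in $\cM$ we have
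\[h_1(A)=\Lambda_1\oplus\dots\oplus\Lambda_{2g},\]
where $\Lambda_i$ has Frobenius $\pi_i$ and is cut out by a projector of rank $1$ on $H^1$. Since this cohomology is odd, $\Sym^2\Lambda_i=0$. Put $\lambda_i=-[\Lambda_i]\in K_{\pi_i}$; then $\#_n(\lambda_i)=\pi_i^n$. For a symmetric polynomial $P$ in $2g$ variables we write
\[P(A)=P(\lambda_1,\dots,\lambda_{2g})\in K.\]

In $\cM$ the motive $h(\Spec k_m)$ is the sum of invertible Artin motives $\un_\zeta$, for $\zeta\in\mu_m$. Here $\un_\zeta$ has Frobenius $\zeta$, and $\un_\zeta\otimes\un_{\zeta'}\simeq\un_{\zeta\zeta'}$. For an integer $D\ge1$, put
\[\varepsilon_D=\prod_{\ell\mid D,\ \ell\text{ prime}}\Bigl(1-\frac{[\Spec k_\ell]}{\ell}\Bigr)\in\cV.\]
This is a rational combination of the $[\un_\zeta]$, in which $1$ has the positive coefficient $\prod_{\ell\mid D}(1-1/\ell)$.

\begin{lemma}\label{l3} If $m$ divides $D$, then $\varepsilon_D\,c_m(A)\in\cV$. For every $P\in R$, we have $\varepsilon_DP(A)\in\cV$ as soon as $D$ is sufficiently divisible.
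\end{lemma}

\prf The motive of an abelian variety is the symmetric algebra on its $h_1$ \cite{kunn}. Hence $[A]=\prod_i(1+[\Lambda_i])=c_1(A)$.

For $m\ge2$, the Weil restriction of $A_{k_m}$ to $k$ is an abelian variety with $h_1$ equal to $h_1(A)\otimes h(\Spec k_m)$. Its quotient $B_m$ by $A$ has $h_1(B_m)=\bigoplus\Lambda_i\otimes\un_\zeta$, where $\zeta$ runs through $\mu_m-\{1\}$. Therefore
\[[B_m]=\prod_i\ \prod_{\zeta\in\mu_m-\{1\}}(1-[\un_\zeta]\lambda_i).\]
The element $\varepsilon_D$ is the image in $K$ of the idempotent of the group ring $\Q[\mu_D]$ which belongs to the faithful characters, that is, to the factor $\Q(\mu_D)$. Over this field $\prod_{\zeta\in\mu_m-\{1\}}(1-\zeta x)=1+x+\dots+x^{m-1}$. So $\varepsilon_D[B_m]=\varepsilon_D\,c_m(A)$. The last assertion follows because $\varepsilon_D$ is idempotent.\qed

\begin{thm}\label{t1} Let $X$ be a variety and $r\ge1$. Assume that
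\begin{itemize}
\item[$(*)$] no eigenvalue of $X$ has the form $q^j\zeta$, with $j\in\Z$ and $\zeta\ne1$ a root of unity.
\end{itemize}
Then there are varieties $Y,Y'$ with the same zeta function, and an integer $c>0$, such that
\begin{equation}\label{eq1}
[h(Y)^{(r)}]-[h(Y')^{(r)}]=c\,\bigl([h(X)^{(r)}]-m_r(X)[L^r]\bigr)
\end{equation}
in $K_0(\Mot_\num^\eff)$. In particular,
\begin{equation}\label{eq2}
\rho_r(Y')-\rho_r(Y)=c\,\bigl(m_r(X)-\rho_r(X)\bigr).
\end{equation}
\end{thm}

Any variety satisfies $(*)$ after a finite extension of $k$.

\medskip

\prf Factor the characteristic polynomials of Frobenius on the $H^w(X)$ into irreducible polynomials over $\Q$. Index the factors, with repetitions, by a finite set $I$. For $i\in I$ choose a root $\alpha_i$ of the $i$-th factor, and let $w_i$ be its weight. We define $a_i\in K$ such that
\[\#_n(a_i)=(-1)^{w_i}\,Tr_{\Q(\alpha_i)/\Q}(\alpha_i^n)\qquad(n\ge1).\]
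If $\alpha_i=q^j$, take $a_i=[L^j]$. Let $J$ be the set of remaining indices. For $i\in J$ we have $w_i\ge1$ by $(*)$, and a $w_i$-th root of $\alpha_i$ is a Weil integer of weight $1$. Let $A_i$ be the corresponding simple abelian variety. The $w_i$-th powers of its eigenvalues on $H^1$ run through the conjugates of $\alpha_i$, each equally often. So we may take
\[a_i=(-1)^{w_i}\,\frac{[\Q(\alpha_i):\Q]}{2\dim A_i}\;p_{w_i}(A_i),\]
where $p_w$ is the $w$-th power sum. This element has components only in the $K_\alpha$ with $\alpha$ conjugate to $\alpha_i$.

Put $\delta=[X]-\sum_{i\in I}a_i$. Then $\#_n(\delta)=0$ for all $n$, and the component of $\delta$ in $K_{q^r}$ is
\[\delta_{q^r}=[h(X)^{(r)}]-m_r(X)[L^r].\]
By $(*)$, its component in $K_{q^r\zeta}$ is $0$ for every root of unity $\zeta\ne1$.

For $i\in J$, let $f_i$ be given by Lemma \ref{l2} with $s=2\dim A_i$ and $N=2r$. Both $f_i$ and $f_ip_{w_i}$ lie in the corresponding ring $R$. By Lemma \ref{l3} there is a $D$ such that $\varepsilon_Df_i(A_i)$ and $\varepsilon_Df_i(A_i)a_i$ lie in $\cV$ for all $i\in J$. It follows that
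\[y=\varepsilon_D\Bigl(\prod_{i\in J}f_i(A_i)\Bigr)\delta\]
lies in $\cV$. Clearly $\#_n(y)=0$ for all $n$.

All components of $y-\varepsilon_D\delta$ have weight $>2r$. So the component of $y$ in $K_{q^r}$ is that of $\varepsilon_D\delta$, namely $\prod_{\ell\mid D}(1-1/\ell)\cdot\delta_{q^r}$. After multiplication by a suitable positive integer, $y$ takes the form $[Y]-[Y']$ and this component takes the form $c\,\delta_{q^r}$. This proves \eqref{eq1}. Taking the multiplicity of $L^r$ gives \eqref{eq2}.\qed

\medskip

The varieties $Y$ and $Y'$ are disconnected. At the price of a shift in the codimension, they can be replaced by rational ones.

\begin{lemma}\label{l4} Let $Y,Y'$ have the same zeta function. Embed them in the same $\P^N$, with all components of codimension $\ge2$. Then the blow-ups $V$ and $V'$ of $\P^N$ along $Y$ and $Y'$ have the same zeta function.
\end{lemma}

\prf Let $Y_i$ be the components of $Y$, of dimensions $d_i$. The blow-up formula, which holds for Chow motives, reads
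\begin{equation}\label{eq3}
h(V)\simeq h(\P^N)\oplus\bigoplus_i\ \bigoplus_{j=1}^{N-d_i-1}h(Y_i)\otimes L^j.
\end{equation}
Hence
\[(q^n-1)\bigl(|V(k_n)|-|\P^N(k_n)|\bigr)=q^{nN}\sum_iq^{-nd_i}|Y_i(k_n)|-q^n|Y(k_n)|.\]
Write $|Y(k_n)|=\sum_\alpha e_\alpha\alpha^n$; the integers $e_\alpha$ are determined by the zeta function of $Y$. By Poincar\'e duality on each $Y_i$, the sum over $i$ equals $\sum_\alpha e_\alpha\alpha^{-n}$. So the right hand side depends only on the zeta function of $Y$.\qed

\section{A converse to the isogeny theorem}

\begin{thm}\label{t2} Let $r\ge1$. The Tate conjecture in codimension $r$ holds for all varieties over $k$ if and only if any two varieties over $k$ with the same zeta function have the same $\rho_r$.
\end{thm}

\prf The condition is obviously necessary. Assume that it holds. It then holds over every finite extension $k'$. Indeed, two $k'$-varieties with the same zeta function still have the same zeta function as $k$-varieties, and $\rho_r$ depends only on the underlying scheme.

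Given $X$, choose $k'$ such that $X_{k'}$ satisfies $(*)$. The left hand side of \eqref{eq2}, taken over $k'$, vanishes. So the conjecture holds for $X_{k'}$, and for $X$ by Lemma \ref{l1}.\qed

\begin{thm}\label{t3} The following conditions on $k$ are equivalent:
\begin{itemize}
\item[(i)] The Tate conjecture holds.
\item[(ii)] Any two varieties with the same zeta function have isomorphic numerical motives.
\item[(iii)] Any two rational varieties with the same zeta function have the same $\rho_r$ for all $r$.
\item[(iv)] Any two varieties $Y,Y'$ with $|Y(k_n)|\equiv|Y'(k_n)|\pmod{q^n}$ for all $n\ge1$ have isomorphic motives in $\Mot_\num^\o$.
\item[(v)] Any two varieties with the same zeta function have isomorphic motives in $\Mot_\num^\o$.
\end{itemize}
\end{thm}

\prf Under (i), a simple motive is determined by the minimal polynomial of its Frobenius \cite[Prop. 2.6]{milne}, which gives (ii). Under (i) again, the map $K_0(\Mot_\num^\o)\to\prod_n\Z/q^n$ is injective \cite[Cor. 3]{kahn}, which gives (iv). Trivially (ii) implies (iii), and (iv) implies (v).

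Assume (iii). Let $Y,Y'$ have the same zeta function, and fix $r\ge0$. Apply Lemma \ref{l4} with all components of codimension $\ge r+2$. By \eqref{eq3},
\[\rho_{r+1}(V)-\rho_r(V)=\rho_r(Y),\]
and likewise for $V'$ and $Y'$. Hence $\rho_r(Y)=\rho_r(Y')$, and Theorem \ref{t2} gives (i).

Assume (v). By \cite[Prop. 1]{kahn} it means the following: if $Y$ and $Y'$ have the same zeta function, then every simple effective motive which is not divisible by $L$ occurs equally often in $h(Y)$ and $h(Y')$.

This property passes to an extension $k'$ of degree $e$. Let $Y,Y'$ be $k'$-varieties with the same zeta function. As $k$-varieties, their classes differ by a multiple of $[L]$. The same is then true over $k'$ of $Y\times_kk'$ and $Y'\times_kk'$. Now $Y\times_kk'$ is the disjoint union of the $e$ conjugates of $Y$. Each of them receives a finite radicial surjection from $Y$, namely a relative Frobenius, and so has the same motive as $Y$. Therefore $e([Y]-[Y'])$ is a multiple of $[L]$ over $k'$, as required.

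We prove the Tate conjecture in codimension $r$ over all finite extensions of $k$, by induction on $r$. Let $r\ge1$. By Lemma \ref{l1} we may assume that $X$ satisfies $(*)$. Then \eqref{eq1} shows that every simple summand of $h(X)^{(r)}$ is divisible by $L$. Thus $h(X)^{(r)}\simeq M\otimes L$ with $M$ effective and $M=M^{(r-1)}$. The motive $M$ is a summand of $h(X')^{(r-1)}$ for some variety $X'$. By induction it is a sum of copies of $L^{r-1}$.\qed

\begin{rks} a) In Theorem \ref{t2} it is enough to compare equidimensional varieties. Let $\tilde\P^e$ be the blow-up of $\P^e$ at a rational point, so that $2[\P^e]-[\tilde\P^e]=1+[L^e]$. Fix a large $d$, and in $[Y]-[Y']$ multiply each component of dimension $d_i$ by this class with $e=d-d_i$. The numbers of points still cancel, by duality as in Lemma \ref{l4}, and the difference of the $\rho_r$ is unchanged.\\
b) We do not know whether geometrically connected varieties suffice in Theorem \ref{t2} for $r=1$, or in conditions (iv) and (v). Lemma \ref{l4} does not help there, since it multiplies the motives of $Y$ and $Y'$ by $L$.
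\end{rks}

\section{Chow motives}\label{chow}

From now on, motives are taken modulo rational equivalence. \emph{Beilinson's conjecture} states that rational and numerical equivalence agree, with rational coefficients, on all varieties over $k$. A motive is \emph{of abelian type} if it is a summand of a finite sum of motives $h(A\times\Spec k_n)\otimes L^j$, with $A$ an abelian variety and $j\in\Z$. A variety is of abelian type if its motive is.

\begin{thm}\label{t4} The conjectures of Tate and Beilinson both hold over $k$ if and only if any two rational varieties over $k$ with the same zeta function have isomorphic Chow motives.
\end{thm}

Theorem \ref{t1} is not enough for this. The motive of $X$ occurs in both $h(Y)$ and $h(Y')$, and cancellation is not known for Chow motives. We shall instead arrange that $h(X)$ occurs on the two sides with different Tate twists. This requires a denominator which is a polynomial in $L$.

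\begin{lemma}\label{l5} Let $0\le j_1<j_2<\cdots$ and $e_1,e_2,\ldots\ge1$ be integers. Put $G(z)=1+u_1z+\dots+u_sz^s$. Then the polynomial ring $\Q(t)[u_1,\dots,u_s]$ is generated over $\Q(t)$ by the elements $G(t^{j_\nu})^{e_\nu}$.
\end{lemma}

\prf Put $y_\nu=G(t^{j_\nu})$, and let $R'$ be the subalgebra generated by the $y_\nu^{e_\nu}$. Consider the morphism $\varphi:\mathbf{A}^s\to\Spec R'$ over $\Q(t)$. By the Vandermonde determinant, any $s$ of the $y_\nu$ form a system of affine coordinates on $\mathbf{A}^s$. Hence $\varphi$ is finite, and $R'$ is finitely generated.

Let $\Omega$ be an algebraic closure of $\Q(t)$. An $\Omega$-point of $\mathbf{A}^s$ is a polynomial of degree $\le s$ with constant term $1$, so at most $s$ of the $y_\nu$ vanish there. Choose $s$ which do not vanish. The differentials of their powers $y_\nu^{e_\nu}$ are independent at that point. Thus $\varphi$ is unramified.

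Finally, suppose that two such polynomials $G_1,G_2$ have the same image. Extend the $t$-adic valuation to $\Omega$. For large $\nu$, the quotient $G_1(t^{j_\nu})/G_2(t^{j_\nu})$ is a root of unity congruent to $1$. It equals $1$, because the residue characteristic is $0$. So $G_1=G_2$.

A finite unramified morphism which is injective on $\Omega$-points is a closed immersion. Hence $R'$ is the whole ring.\qed

\begin{prop}\label{p1} Suppose that $q$ is a square. For every variety $X$ there are a nonzero polynomial $Q\in\Z[t]$ and varieties $B,B'$ of abelian type such that
\begin{equation}\label{eq4}
Q(q^n)\,|X(k_n)|=|B(k_n)|-|B'(k_n)|\qquad(n\ge1).
\end{equation}
\end{prop}

\prf Let $\cA$ be the $\Q$-span of the sequences $(|B(k_n)|)_{n\ge1}$, for $B$ of abelian type. It is a ring containing $(q^n)$.

We claim that $\cA$ is stable under $(b_n)\mapsto(b_{2n})$. Let $B$ be connected, of dimension $d$ and of abelian type, and put $b_n=|B(k_n)|$. The Hilbert scheme $B^{[2]}$ of subschemes of length $2$ is smooth and projective. It has a finite flat cover by the blow-up of $B\times B$ along the diagonal, so it is of abelian type. Moreover
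\[|B^{[2]}(k_n)|=\tfrac12(b_n^2+b_{2n})+b_n\bigl(|\P^{d-1}(k_n)|-1\bigr),\]
with $\P^{-1}=\emptyset$. The claim follows.

It is enough to show that for each Weil integer $\alpha$ there is a nonzero $Q\in\Q[t]$ with $(Q(q^n)\,Tr_{\Q(\alpha)/\Q}(\alpha^n))_n\in\cA$. Let $\alpha_1,\dots,\alpha_s$ be the conjugates of $\alpha$, and let $w$ be its weight.

Suppose first that $w$ is even. For large $\nu$ put $j_\nu=2^{\nu-1}-w/2$. A $2^\nu$-th root of $q^{j_\nu}\alpha$ is a Weil integer of weight $1$. If $A_\nu$ is the corresponding simple abelian variety, then
\[|A_\nu(k_{2^\nu n})|=\prod_{i=1}^s(1-q^{nj_\nu}\alpha_i^n)^{e_\nu}\]
for some integer $e_\nu\ge1$. By the claim, this sequence in $n$ lies in $\cA$. By Lemma \ref{l5} there is a nonzero $Q\in\Q[t]$ such that $Q(t)u_1$ is a polynomial over $\Q$ in $t$ and the $G(t^{j_\nu})^{e_\nu}$. Substituting $t=q^n$ and $G(z)=\prod_i(1-\alpha_i^nz)$ gives the result.

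If $w$ is odd, use the elliptic curve with Frobenius $\sqrt q$ \cite{tate68}. It has $(q^{n/2}-1)^2$ points over $k_n$, so $(q^{n/2})\in\cA$. Apply the even case to $\sqrt q\,\alpha$ and multiply by $(q^{n/2})$.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{t4}.} If both conjectures hold, Chow motives are numerical motives and we apply Theorem \ref{t3}. Conversely, assume the condition on rational varieties. The Tate conjecture holds by Theorem \ref{t3}. We show that every connected variety $X$ is of abelian type.

Apply Proposition \ref{p1} to $X_{k_2}$ over $k_2$, and regard the three varieties as $k$-varieties. The identity \eqref{eq4} is preserved. So is the property of being of abelian type, since an abelian variety over $k_2$ is a factor of the base change of its Weil restriction. As $h(X)$ is a summand of $h(X\times\Spec k_2)$, we may therefore assume that \eqref{eq4} holds for $X$, and that $X$ has pure dimension $d$. Write $Q=\sum_{i=a}^bn_it^i$ with $n_a\ne0$. Exchanging $B$ and $B'$ if necessary, we may assume $n_a>0$.

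Put $X_0=X$. Define $X_{i+1}$ as the blow-up of a projective space along a copy of $X_i$ of codimension $\kappa_i\ge2$, and put $P_i=\P^{\kappa_i-2}$. For $0\le i\le b$ let
\[Z_i=X_i\times P_i\times\dots\times P_{b-1},\qquad U=P_0\times\dots\times P_{b-1}.\]
By \eqref{eq3}, $h(Z_i)$ is the sum of $h(X\times U)\otimes L^i$ and of powers of $L$. By \eqref{eq4}, the sequence
\[\sum_in_i|Z_i(k_n)|-|(B\times U)(k_n)|+|(B'\times U)(k_n)|\]
is then a polynomial in $q^n$ with integer coefficients. It can be cancelled by projective spaces. We thus obtain varieties with the same zeta function
\[Y=C\sqcup\coprod_{n_i>0}Z_i^{\sqcup n_i},\qquad Y'=C'\sqcup\coprod_{n_i<0}Z_i^{\sqcup|n_i|},\]
where $C$ and $C'$ are of abelian type.

Let $V,V'$ be the rational varieties of Lemma \ref{l4}. By \eqref{eq3}, $h(X)\otimes L^{a+1}$ is a summand of $h(V)$. On the other hand, $h(V')$ is the sum of a motive of abelian type and of motives $h(X)\otimes L^j$ with $j\ge a+2$. By hypothesis $h(V)\simeq h(V')$. Hence $h(X)$ is a summand of a finite sum
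\[M\oplus\bigoplus_\sigma h(X)\otimes L^{j_\sigma},\]
with $M$ of abelian type and all $j_\sigma\ge1$. Substituting this statement into itself repeatedly, we may assume that all $j_\sigma>d$. But then
\[\Hom(h(X)\otimes L^{j_\sigma},h(X))=CH_{d+j_\sigma}(X\times X)\otimes\Q=0.\]
So the identity of $h(X)$ factors through $M$, and $X$ is of abelian type.

On a variety of abelian type over $k$ which satisfies the Tate conjecture, rational and numerical equivalence agree with rational coefficients. This is the main theorem of \cite{kahn03}, which rests on Kimura's nilpotence theorem \cite{kimura}. Beilinson's conjecture follows.\qed

\begin{rk} By Geisser \cite{geisser}, the two conjectures imply that $K_i(X)\otimes\Q=0$ for all $i>0$ and all varieties $X$ over $k$. So this conjecture of Parshin also follows from the isogeny theorem for the Chow motives of rational varieties.
\end{rk}

\section{The right adjoint}

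The counterexamples to \cite[Conj. 1]{kahn} in \cite[\S4.3]{ks} come from Griffiths groups, as does Ayoub's counterexample to its triangulated analogue \cite{ayoub}. The idea of testing the adjoint on cycles of positive dimension is taken from there. Over a finite field it gives an exact answer.

\begin{thm}\label{t5} The projection $\pi:\Mot_\rat^\eff(k)\to\Mot_\rat^\o(k)$ has a right adjoint if and only if Beilinson's conjecture holds over $k$.
\end{thm}

\prf For numerical motives the right adjoint exists \cite[Prop. 1]{kahn}, so Beilinson's conjecture is sufficient.

Conversely, let $\iota$ be a right adjoint and let $M$ be effective. For every effective $N$, the unit $M\to\iota\pi M$ induces the projection
\[\Hom(N,M)\to\Hom(N,\iota\pi M)=\Hom(\pi N,\pi M).\]
This map is onto, and its kernel consists of the morphisms which factor through a multiple of $L$. Taking $N=\iota\pi M$, we see that the unit has a section, so that $M\simeq\iota\pi M\oplus M'$. Taking $N=M'$, we see that the inclusion of $M'$ factors through a multiple of $L$. Hence $M'\simeq M_1\otimes L$ with $M_1$ effective. For $j\ge1$ we have $\pi(L^j)=0$, and therefore
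\[\Hom(L^j,M)=\Hom(L^j,M_1\otimes L)=\Hom(L^{j-1},M_1).\]
This identification respects numerical equivalence.

We must show that a numerically trivial morphism $L^j\to M$ is $0$. By induction we are reduced to $j=0$, hence to $0$-cycles of degree $0$ on a connected variety. Over a finite field such cycles are torsion, as one sees by reducing to curves.\qed

\end{document}
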